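\documentclass{article}
\usepackage[margin=3.6cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\E}{\mathsf{E}}
\newcommand{\prob}{\mathsf{P}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\DeclareMathOperator{\capt}{capt}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\title{Capture times and metric entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Adler, R\"acke, Sivadasan, Sohler and V\"ocking showed that a hunter
walking on a graph with $n$ vertices and diameter $D$ can catch an
invisible jumping rabbit in expected time $O(n\log D)$. We study the
optimal capture time of a given graph. It is equal to the sum of the
covering numbers of the graph, up to a factor $O(\log\log D)$ in general
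and up to a universal constant for vertex-transitive graphs. We also
characterize the graphs on which the bound $n\log D$ is attained. An
example shows that the factor $\log\log D$ cannot be removed.
\end{abstract}

\section{Introduction}
Let $G$ be a connected graph with vertex set $V$ of cardinality $n\geq2$,
graph distance $d$ and diameter $D$. A hunter strategy is a random
sequence $(H_t)_{t\geq1}$ of vertices such that $d(H_t,H_{t+1})\leq1$
for all $t$. A rabbit strategy is an arbitrary random sequence
$(R_t)_{t\geq1}$ of vertices. The players do not see each other, so the
two sequences are independent. Set
\[
\tau=\inf\{t\geq1\colon H_t=R_t\},\qquad
\capt(G)=\inf_H\sup_R\E\tau .
\]
We call $\capt(G)$ the capture time of $G$. A rabbit choosing independent
uniform vertices shows that $\capt(G)\geq n$. Pursuit games of this kind
go back to Aleliunas, Karp, Lipton, Lov\'asz and Rackoff~\cite{AKLLR}.
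The question we address is how the order of magnitude of $\capt(G)$
depends on the geometry of $G$.

We write $a\lesssim b$ if $a\leq Lb$ for a universal constant $L$, and
$a\asymp b$ if $a\lesssim b\lesssim a$.

\subsection*{The worst case}
The following is the main result of~\cite{ARSSV}.
\begin{thm}
\label{ARSSVthm}
Every connected graph satisfies $\capt(G)\lesssim n\log(2D)$. For the
cycle, $\capt(G)\asymp n\log n$.
\end{thm}
The same article shows that this is the best bound in terms of $n$ and
$D$. Babichenko, Peres, Peretz, Sousi and Winkler~\cite{BPPSW} gave
another treatment of the cycle and related it to Kakeya sets. In their
proof the hunter runs at a random speed and the rabbit performs a Cauchy
random walk. As far as we know, it has remained open to locate the
capture time of a general graph between $n$ and $n\log(2D)$, even for
vertex-transitive graphs.

\subsection*{Covering numbers}
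Let $B(x,r)=\{y\colon d(x,y)<r\}$ and let $N(r)$ be the least number of
such balls covering $V$. Thus $N(1)=n$. Our estimates involve
\[
S(G)=\sum_{r=1}^D N(r).
\]
Connectedness forces $rN(r)$ to be essentially non-increasing.
\begin{lem}
\label{segments}
Let $1\leq R\leq D$ be an integer. There is a set $Z$ with
$\abs Z\geq N(R)$, whose points are at mutual distance at least $R$, and
there are sets $P_z\subset B(z,R/4)$, $z\in Z$, with $\abs{P_z}\geq R/4$,
such that a ball of integer radius $r\leq R/4$ contains at most $2r$
points of $\bigcup_zP_z$. Moreover
\begin{equation}
\label{monotone}
RN(R)\leq8rN(r)\qquad\text{for all integers }1\leq r\leq R\leq D.
\end{equation}
\end{lem}
\begin{proof}
Take $Z$ maximal with the separation property, so that the balls $B(z,R)$
cover $V$. Every vertex starts a geodesic of length at least $D/2$. Let
$P_z$ consist of the first $\lceil R/4\rceil$ vertices of such a geodesic
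from $z$. Two distinct sets $P_z$ are at distance more than $R/2$. So a
ball of radius $r\leq R/4$ meets at most one of them, in at most $2r$
points. Counting points gives~\eqref{monotone} for $r\leq R/4$. For
larger $r$ use $N(R)\leq N(r)$.
\end{proof}
We use the doubly exponential scales of Talagrand's generic
chaining~\cite{TALA}. Let
\[
r_0=1,\qquad r_k=2^{2^k}\ (k\geq1),\qquad \ell_k=r_kN(r_k),
\]
and let $K$ be the largest index such that $r_K\leq D$.
By~\eqref{monotone}, for $r_k\leq r\leq D$ we have $N(r)\leq8\ell_k/r$,
and for $r\leq r_k\leq D$ we have $N(r)\geq\ell_k/(8r)$. Summing between
consecutive scales gives
\begin{equation}
\label{blocks}
S(G)\asymp\sum_{k=0}^K2^k\ell_k .
\end{equation}
Note also that $\ell_0=n$ and that $D/8\leq\ell_k\leq8n$ for $k\leq K$.

\subsection*{Results of this article}
\begin{thm}
\label{main-upper}
For every connected graph,
\[
\capt(G)\lesssim\Bigl(\sum_{k=0}^K2^{k/2}\sqrt{\ell_k}\Bigr)^2 .
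\]
\end{thm}
\begin{thm}
\label{main-lower}
For every connected graph, $\capt(G)\gtrsim S(G)$. More precisely, there
is a rabbit strategy such that $\E\tau\gtrsim S(G)$ against every hunter.
\end{thm}
To compare the two bounds, write $S=S(G)$. Since $\ell_k\leq8n$, the
indices with $2^kn\leq S$ contribute $O(\sqrt S)$ to the sum in
Theorem~\ref{main-upper}. The other indices satisfy
$S/n<2^k\lesssim\log(2D)$, and for them we use the Cauchy--Schwarz
inequality and~\eqref{blocks}. This proves the following.
\begin{cor}
\label{main-cor}
For every connected graph,
\begin{equation}
\label{two-sided}
S\lesssim\capt(G)\lesssim S\log\Bigl(2+\frac{n\log(2D)}S\Bigr).
\end{equation}
\end{cor}
As $n\leq S\lesssim n\log(2D)$, this contains Theorem~\ref{ARSSVthm}. It
also identifies the extremal graphs: along any sequence of graphs,
$\capt(G)$ has order $n\log(2D)$ if and only if $S(G)$ has. For
vertex-transitive graphs our two bounds match.
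\begin{cor}
\label{transitive}
Let $G$ be vertex-transitive and let $\beta(r)$ be the cardinality of a
closed ball of radius $r$. Then
\[
\capt(G)\asymp n\sum_{r=0}^D\frac1{\beta(r)} .
\]
The constants do not depend on the degree.
\end{cor}
For instance, the torus $\mathbb Z_a\times\mathbb Z_b$ with $a\geq b$ has
capture time of order $ab+a\log(a/b)$.

We do not obtain a formula valid up to a constant for all graphs. The two
sides of~\eqref{two-sided} can differ by a factor of order $\log\log D$,
and the appendix gives a tree for which $\capt(G)/S(G)$ is indeed that
large.
\begin{rem}
A sum, the square of the corresponding sum of square roots, and a doubly
logarithmic gap between them also appear in Lehec's estimates for cover
times~\cite{LEHEC}. As in that article, our lower bound rests on a growth
inequality in the sense of~\cite{TALA}, applied to a hitting problem.
Here the pieces are intervals of time rather than subsets of the space.
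The random speed used in the upper bound is taken from~\cite{ARSSV,BPPSW}.
\end{rem}

\section{The upper bound}
The hunter follows a hierarchy of circuits, one level for each scale
$r_k$. He skips most of the smaller circuits at random, which makes him
harder to predict, and he travels at a random speed. For $0\leq k\leq K$
put
\[
\lambda_k=\max_{k\leq i\leq K}\ell_i+\frac n{r_k},
\qquad\text{and let}\qquad
\Gamma=\sum_{k=0}^K2^{k/2}\sqrt{\lambda_k}.
\]
The sequence $(\lambda_k)$ is non-increasing, and
$\lambda_k\leq8\ell_k+n/r_k$. Since $\ell_0=n$, we have
$\Gamma\asymp\sum_k2^{k/2}\sqrt{\ell_k}$. So we must show that
$\capt(G)\lesssim\Gamma^2$. In this section a walk is allowed to stay in
place, and its length is its number of steps.

\begin{lem}
\label{forest}
There is a forest with levels $0,\dotsc,K+1$, in which every node of level
$k\leq K$ has a parent of level $k+1$ and every node $u$ has a base point
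$b(u)\in V$, with the following properties.
\begin{enumerate}
\item The nodes of level $0$ are the vertices of $G$, and $b(x)=x$. All
nodes of level $K+1$ have the same base point $o$.
\item A node $u$ of level $k+1$ has at most $r_{k+1}$ children. It carries
a circuit, that is, a closed walk from $b(u)$ through the base points of
its children, of length between $1$ and $4r_{k+1}$.
\item The circuits of level $k+1$ have total length $O(\lambda_k)$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $Z_k$ be the set of centers of an optimal covering by balls of radius
$r_k$. Then $Z_0=V$, and $Z_{K+1}$ is a single point $o$. Suppose that
level $k$ has been built and consists of $n_k$ nodes with base points in
$Z_k$.

Joining the points of $Z_k$ that are at distance less than $2r_k$ gives a
connected graph. Going around one of its spanning trees, we get a walk in
$G$ of length at most $4\ell_k$ through all of $Z_k$. For each node $v$ of
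level $k$, insert a step staying at $b(v)$. The resulting walk has length
$w_k\leq4\ell_k+n_k$. Cut it into pieces of $r_{k+1}$ steps, the last one
being possibly shorter.

Each piece is a node of level $k+1$. Its children are the nodes whose
inserted step lies in the piece. Its base point is a point of $Z_{k+1}$ at
distance less than $r_{k+1}$ from the beginning of the piece. Its circuit
is obtained by joining both ends of the piece to the base point by
geodesics, which adds at most $\min(3r_{k+1},2D)$ steps. This gives the
first two properties.

The circuits of level $k+1$ have total length at most $4w_k+2D$, and
$n_{k+1}\leq w_k/r_{k+1}+1$. As $\ell_k\leq8n$ and $r_{k+1}\geq4$,
induction gives $w_k\leq50n$. Hence $n_k\leq50n/r_k+1$. Together with
$D\leq8\ell_k$ this proves the third property.
\end{proof}

Define a non-increasing sequence by
\[
q_0=1,\qquad q_{k+1}=2^{-k/2}\sqrt{\lambda_k/\lambda_0}\quad(0\leq k\leq K).
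\]
It satisfies
\begin{equation}
\label{balance}
\sum_{k=0}^K\frac{\lambda_k}{q_{k+1}}=\Gamma\sqrt{\lambda_0},
\qquad
\sum_{k=0}^K2^kq_{k+1}=\frac\Gamma{\sqrt{\lambda_0}}\geq1 .
\end{equation}
With each node we associate a random closed walk, called its excursion.
The excursion of a vertex $x$ is one step staying at $x$, and we say that
this step marks $x$. The excursion of a node of level $k+1$ follows its
circuit. For each child $v$, independently with probability $q_{k+1}/q_k$,
an independent excursion of $v$ is inserted at the first visit to $b(v)$.

An excursion of level $k$ marks each vertex below its node with
probability $q_k$, and never twice. Its length is at most $\Lambda_k$,
where $\Lambda_0=1$ and $\Lambda_{k+1}=r_{k+1}(4+\Lambda_k)$. In particular
\begin{equation}
\label{length}
\log(4\Lambda_k)\lesssim2^k .
\end{equation}

A trip is the excursion of a uniformly chosen node of level $K+1$. It
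marks every vertex with the same probability $p\leq q_{K+1}$, and it uses
a given node of level $k$ with probability $p/q_k$. By Lemma~\ref{forest}
and~\eqref{balance}, its mean length $\sigma$ satisfies
\[
1\leq\sigma\lesssim p\,\Gamma\sqrt{\lambda_0},\qquad
\sigma\leq\Lambda_{K+1}.
\]
We extend any trip shorter than $\sigma$ to length $\lceil\sigma\rceil$ by
waiting at $o$, without marking. The mean length becomes
$\bar\sigma\in[\sigma,3\sigma]$.

Let $(W_i)_{i\in\mathbb Z}$ be the stationary concatenation of independent
trips. In other words, the trip containing step $0$ is biased by its
length, step $0$ is uniform among its steps, and the other trips are
independent and unbiased. Let $A_i(x)$ be the event that step $i$ marks
$x$. For all $i$ and $x$,
\[
\prob(A_i(x))=\alpha,\qquad\text{where }\alpha=p/\bar\sigma\leq1/n.
\]
Given $A_0(x)$, the current trip has the law of a trip conditioned to mark
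$x$, because a trip marks $x$ at most once. Put $T=\lceil1/\alpha\rceil$,
so that
\begin{equation}
\label{horizon}
n\leq T\leq6\sigma/p\lesssim\Gamma\sqrt{\lambda_0}.
\end{equation}

\begin{prop}
\label{attempt}
Let $\theta$ be uniform on $[1/2,1]$ and independent of $W$, and let
$H_t=W_{\lfloor\theta t\rfloor}$. For every sequence $R_1,\dotsc,R_T$ of
vertices,
\[
\prob(H_t=R_t\text{ for some }t\leq T)\gtrsim\sqrt{\lambda_0}/\Gamma .
\]
\end{prop}
\begin{proof}
Let $C_t=A_{\lfloor\theta t\rfloor}(R_t)$ and
$X=\sum_{t\leq T}\mathbf 1_{C_t}$. The event $C_t$ implies $H_t=R_t$, and
$\E X=\alpha T\geq1$.

Fix $s\geq2$. The integer
$\lfloor\theta(t+s)\rfloor-\lfloor\theta t\rfloor$ differs from $\theta s$
by less than $1$. So it lies in $(s/2-1,s]$ and takes each value with
probability at most $4/s$. Writing $x=R_t$ and $y=R_{t+s}$, stationarity
gives
\[
\prob(C_t\cap C_{t+s})\leq\frac{4\alpha}s
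\sum_{s/2-1<i\leq s}\prob\bigl(A_i(y)\mid A_0(x)\bigr).
\]
The sum is the conditional expectation of the number of marks of $y$ in
the indicated range, which does not contain $0$.

The current trip contributes only if $y\neq x$ and the two vertices have a
common ancestor. Let $k$ be the level of the lowest one. Given that $x$ is
marked, $y$ is marked with probability $q_k$. The two marks are then at
most $\Lambda_k$ steps apart, so the second one counts only if
$s\leq4\Lambda_k$. Besides, only the next $\lfloor1+s/\sigma\rfloor$ trips
can begin by step $s$, and each of them marks $y$ with probability $p$.
Hence the sum is at most
\[
g(s)=\sum_{k=1}^{K+1}q_k\mathbf 1_{\{s\leq4\Lambda_k\}}+p+\frac{ps}\sigma .
\]
Now
\[
\sum_{s=2}^T\frac{g(s)}s\leq
\sum_{k=1}^{K+1}q_k\log(4\Lambda_k)+p\log T+\frac{pT}\sigma .
\]
By~\eqref{horizon} the last term is at most $6$, and
\[
p\log T\leq p\log(6/p)+q_{K+1}\log\Lambda_{K+1}.
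\]
So~\eqref{balance} and~\eqref{length} yield
$\sum_{s=2}^Tg(s)/s\lesssim\Gamma/\sqrt{\lambda_0}$. Bounding
$\prob(C_t\cap C_{t+1})$ by $\alpha$, we obtain
$\E X^2\lesssim(\Gamma/\sqrt{\lambda_0})\,\E X$. It remains to apply
$\prob(X>0)\geq(\E X)^2/\E X^2$.
\end{proof}

The hunter repeats this strategy independently, using $D\leq T$ steps
between two attempts to reach his next starting point. Conditioning on the
rabbit and using~\eqref{horizon}, we get
$\E\tau\lesssim T\,\Gamma/\sqrt{\lambda_0}\lesssim\Gamma^2$. This proves
Theorem~\ref{main-upper}.

\section{The lower bound}
If $D<64$ then $S(G)\leq64n$ and the uniform rabbit is enough. So assume
that $D\geq64$, and let $J$ be the largest integer such that
$4^{J+3}\leq D$. Given a probability measure $\mu$ on $V$ with full
support, write $m_j(x)=\mu(B(x,4^j))$ and
\[
F_\mu(x)=\frac1{\mu(x)}+\sum_{j=1}^J4^j\,\frac{m_{j+1}(x)}{m_{j+2}(x)^2}.
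\]
We first build a rabbit which is caught at rate $O(1/\min F_\mu)$. Then we
choose $\mu$.

\subsection*{A branching rabbit}
For $1\leq j\leq J$, let $\rho=8\cdot4^j$ and define a Metropolis kernel by
\[
Q_j(y,z)=\frac{\mu(z)}{\max\{\mu(B(y,\rho)),\mu(B(z,\rho))\}}
\qquad\text{if }0<d(y,z)<\rho,
\]
the remaining mass being put on $z=y$. The measure $\mu$ is reversible for
$Q_j$. For $z=y$, the displayed expression is a lower bound on $Q_j(y,y)$.

A block of level $j$ is a set of times of the form
$\{a4^j+1,\dotsc,(a+1)4^j\}$ with $a\geq0$ an integer. For $j\geq1$ it
splits into four blocks of level $j-1$, its children. We attach a random
vertex $Y_I$ to every block $I$ of level at most $J$. At level $J$ these
vertices are independent with law $\mu$. Given all vertices of level at
least $j$, those of level $j-1$ are independent, and a child of $I$
receives a vertex with law $Q_j(Y_I,\cdot)$. The rabbit plays
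$R_t=Y_{\{t\}}$.

Fix a deterministic hunter path $(H_t)$. For a block $I$ set
\[
p_I(y)=\prob(R_t=H_t\text{ for some }t\in I\mid Y_I=y),
\qquad
\Phi(I)=\frac{\abs I}{\int p_I\,d\mu}.
\]
In particular $\Phi(\{t\})=1/\mu(H_t)$.

\subsection*{The growth inequality}
The next lemma is proved by a recursion of the kind used for percolation
on trees, see Lyons~\cite{LYONS}.
\begin{lem}
\label{growth}
Let $I$ be a block of level $j\geq1$ with children $I_1,\dotsc,I_4$. For
every $t\in I$,
\[
\Phi(I)\geq\frac3{16}\,4^j\,\frac{m_{j+1}(H_t)}{m_{j+2}(H_t)^2}
+\min_{a\leq4}\Phi(I_a).
\]
\end{lem}
\begin{proof}
Put $x=H_t$, $B=B(x,4^{j+1})$, $m=\mu(B)$ and $M=m_{j+2}(x)$. Let
$P_a=\int p_{I_a}d\mu$ and $f_a=Q_jp_{I_a}$, so that $\int f_a\,d\mu=P_a$.

During $I$ the hunter stays within distance $4^j$ of $x$. During $I_a$ the
rabbit stays within distance $\sum_{1\leq i<j}8\cdot4^i<\frac83\,4^j$ of
$Y_{I_a}$. Therefore $p_{I_a}$ vanishes outside $B$, and $P_a\leq m\leq M$.
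If $y,z\in B$ then $d(y,z)<8\cdot4^j$, and the balls of radius $8\cdot4^j$
around $y$ and $z$ are contained in $B(x,4^{j+2})$. So
$Q_j(y,z)\geq\mu(z)/M$, which gives
\begin{equation}
\label{spread}
f_a\geq P_a/M\qquad\text{on }B.
\end{equation}

For $u\in[0,1]^4$ let $\delta(u)=\sum_au_a-1+\prod_a(1-u_a)$. This function
is non-negative and its partial derivatives lie in $[0,1]$. By conditional
independence of the four children,
\[
p_I=1-\prod_a(1-f_a)=\sum_af_a-\delta(f_1,\dotsc,f_4).
\]
Integrating and using~\eqref{spread}, we find
\[
\int p_I\,d\mu\leq\sum_aP_a-m\,\delta(P_1/M,\dotsc,P_4/M).
\]
Since $m\leq M$, the right-hand side is non-decreasing in each
$P_a\in[0,M]$. So we may replace every $P_a$ by $U=\max_aP_a$. For
$u\in[0,1]$ we have $\delta(u,u,u,u)=6u^2-4u^3+u^4\geq3u^2$. Thus
\[
\int p_I\,d\mu\leq4U\Bigl(1-\frac{3mU}{4M^2}\Bigr)
\leq\Bigl(\frac1{4U}+\frac{3m}{16M^2}\Bigr)^{-1}.
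\]
As $4^{j-1}/U=\min_a\Phi(I_a)$, this is the claimed inequality.
\end{proof}

Start from a block $I$ of level $J$ and pass repeatedly to a child
minimizing $\Phi$, until a single time $t$ is left. This time belongs to
all the blocks we went through, so Lemma~\ref{growth} applies to each of
them with the same $t$. We obtain $\Phi(I)\geq\frac3{16}F_\mu(H_t)$, hence
\begin{equation}
\label{rate}
\prob(R_t=H_t\text{ for some }t\in I)
\leq\frac{16\cdot4^J}{3\min_xF_\mu(x)} .
\end{equation}

\subsection*{Choice of the measure}
We make $F_\mu$ constant by a fixed point argument. This device has been
used for majorizing measures by Mendel and Naor~\cite{MN}.
\begin{lem}
There is a probability measure $\mu$ with full support such that $F_\mu$
is constant.
\end{lem}
\begin{proof}
Let $C=1+\sum_{j=1}^J4^j$. We always have $1\leq\mu(x)F_\mu(x)\leq C$.
So the continuous map
\[
\mu\mapsto\frac{\mu F_\mu}{\int F_\mu\,d\mu}
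\]
preserves the compact convex set of probability measures giving mass at
least $1/(nC)$ to every vertex. Brouwer's theorem provides a fixed point,
for which $F_\mu$ is constant.
\end{proof}
From now on $\mu$ is this measure and $F$ is the value of $F_\mu$. Since
$\mu(x)\geq1/F$ for every $x$, we have $F\geq n$.
\begin{prop}
\label{value}
We have $F\gtrsim S(G)$.
\end{prop}
\begin{proof}
Integrating $F_\mu$ gives
\begin{equation}
\label{average}
F=n+\sum_{j=1}^J4^jM_j,\qquad\text{where }
M_j=\int\frac{m_{j+1}}{m_{j+2}^2}\,d\mu .
\end{equation}
Fix $5\leq k\leq K$. Write $R=r_k=4^q$ with $q=2^{k-1}\geq16$, and let
\[
\mathcal J_k=\{q/2,\dotsc,q-4\}.
\]
These sets are pairwise disjoint subsets of $\{1,\dotsc,J\}$, and
$\abs{\mathcal J_k}\geq q/4$. We claim that
\begin{equation}
\label{one-scale}
2^k\ell_k\lesssim\frac{2^k}{r_k}F+\sum_{j\in\mathcal J_k}4^jM_j .
\end{equation}
This is clear if $N(R)<F/R^2$, so assume the contrary.

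Take $Z$ and $(P_z)$ from Lemma~\ref{segments}. The balls $B(z,R/2)$ are
disjoint, so at least half of them have mass at most
$2/\abs Z\leq2R^2/F$. Let $A$ be the union of the corresponding sets $P_z$.
Then $\abs A\geq\ell_k/8$, and every $x\in A$ satisfies
\[
m_{q-1}(x)\leq2R^2/F\leq2R^2m_0(x).
\]
By telescoping,
\[
\prod_{j\in\mathcal J_k}\frac{m_{j+3}(x)}{m_j(x)}\leq(2R^2)^3\leq4^{7q}.
\]
The inequality between arithmetic and geometric means then gives
\begin{equation}
\label{doubling}
\sum_{j\in\mathcal J_k}\Bigl(\frac{m_j(x)}{m_{j+3}(x)}\Bigr)^2
\geq\frac q4\,4^{-56}\qquad\text{for all }x\in A.
\end{equation}

If $y\in B(x,4^j)$ then $m_{j+1}(y)\geq m_j(x)$ and
$m_{j+2}(y)\leq m_{j+3}(x)$. Hence
\[
\int_{B(x,4^j)}\frac{m_{j+1}}{m_{j+2}^2}\,d\mu
\geq\Bigl(\frac{m_j(x)}{m_{j+3}(x)}\Bigr)^2 .
\]
We sum this over $x\in A$. By Lemma~\ref{segments}, for
$j\in\mathcal J_k$ each vertex lies in at most $2\cdot4^j$ of the balls
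involved, so the left-hand sides add up to at most $2\cdot4^jM_j$. Summing
over $j\in\mathcal J_k$ and using~\eqref{doubling}
proves~\eqref{one-scale}.

Finally, sum~\eqref{one-scale} over $k$ and apply~\eqref{average}. The
terms with $k\leq4$ satisfy $2^k\ell_k\lesssim n\leq F$. So
$\sum_k2^k\ell_k\lesssim F$, and~\eqref{blocks} concludes the proof.
\end{proof}

Let $\pi=16\cdot4^J/(3F)$. Since $F\geq n\geq4^{J+3}$, we have
$\pi\leq1/12$. The rabbit behaves independently on distinct blocks of
level $J$, so~\eqref{rate} shows that for every hunter path
\[
\E\tau\geq4^J\sum_{i\geq1}(1-\pi)^i=\frac{3(1-\pi)}{16}F\geq\frac F6 .
\]
The rabbit does not depend on the hunter, and Proposition~\ref{value}
completes the proof of Theorem~\ref{main-lower}.

\section{Vertex-transitive graphs}
Corollary~\ref{transitive} requires the following consequence of the
structure theorem of Tessera and Tointon~\cite{TT}.
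\begin{thm}
\label{TTthm}
There are universal constants $s_0$ and $L$ with the following property.
Suppose that a connected, locally finite, vertex-transitive graph
satisfies $\beta(s)\leq s^2\beta(1)$ for some integer $s\geq s_0$. Then
\[
\beta(ms)\asymp f(m)\beta(s)\qquad\text{for all integers }m\geq1,
\]
where $f\colon[1,\infty)\to[1,\infty)$ is continuous and piecewise
monomial, with at most $L$ pieces, each of integer degree between $0$ and
$L$.
\end{thm}
\begin{proof}[Proof of Corollary~\ref{transitive}]
Comparing volumes gives
\begin{equation}
\label{volume}
\frac n{\beta(r-1)}\leq N(r)\leq\frac n{\beta(\lceil r/2\rceil-1)},
\end{equation}
so $S(G)\asymp n\sum_{r=0}^D1/\beta(r)$. Put $u_k=2^k\ell_k$. By
Theorems~\ref{main-upper} and~\ref{main-lower} and by~\eqref{blocks}, it
suffices to check that $\sum_k\sqrt{u_k}\lesssim\max_k\sqrt{u_k}$.

Let $s\geq s_0$ be the least integer such that $\beta(s)\leq s^2\beta(1)$.
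If $r_k\leq4s$, the minimality of $s$ gives
$\beta(\lfloor r_k/5\rfloor)\gtrsim r_k^2$. Then $u_k\lesssim n2^k/r_k$,
and these indices contribute $O(\sqrt n)=O(\sqrt{u_0})$.

If $r_k>4s$, Theorem~\ref{TTthm} and~\eqref{volume} give
\[
u_k\asymp\frac n{\beta(s)}\cdot\frac{2^kr_k}{f(r_k/s)} .
\]
On a piece of $f$ of degree $a$, the right-hand side is proportional to
$2^kr_k^{1-a}$. This sequence increases at least geometrically if
$a\leq1$, and decreases at least geometrically if $a\geq2$. So each of the
at most $L$ pieces contributes $O(\max_k\sqrt{u_k})$.
\end{proof}

\section*{Appendix}
We exhibit graphs for which the ratio $\capt(G)/S(G)$ is as large as
Corollary~\ref{main-cor} allows. Take a complete binary tree of height
$h\geq2$, the leaves being at height $0$. Replace each edge between
heights $j-1$ and $j$ by a path of length
\[
a_j=\lceil2^j/j^2\rceil .
\]
We keep the word height for the vertices of the original tree, and denote
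by $G_v$ the subtree rooted at $v$. The resulting tree $G$ has
$n\asymp2^h$ vertices, and $\log\log D\asymp\log h$.
\begin{prop}
This tree satisfies $S(G)\lesssim n\log h$ and
$\capt(G)\gtrsim n(\log h)^2$.
\end{prop}
\begin{proof}
Let $8\leq r\leq D$ and $i=\lfloor\log_2r\rfloor-2$, so that
$1\leq i\leq h$. Consider the subtree spanned by the vertices of height at
least $i$. Every vertex of $G$ is at distance less than $2^{i+1}\leq r/2$
from it, and it has $\sum_{j>i}2^{h-j+1}a_j\lesssim n/i$ edges. Cutting a
walk around this subtree into pieces of length less than $r/2$ shows that
$N(r)\lesssim1+n/(r\log r)$. The bound on $S(G)$ follows.

For the second bound, put $t_1=\Psi_1=1$. For $j\geq2$ let $t_j$ be the
largest power of $2$ not exceeding $\sqrt{a_j\Psi_{j-1}}$, and let
\[
\Psi_j=2\Psi_{j-1}+\tfrac25t_j .
\]
For $j\geq2$ the sequence $a_j$ is non-decreasing and
$a_j\leq2^{j-2}\leq\Psi_{j-1}$. So $t_{j-1}$ divides $t_j$, and
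$t_j\leq\Psi_{j-1}$.

We claim that for each vertex $v$ of height $j\geq1$ there is a rabbit
strategy lasting $t_j$ steps with the following property: against any
hunter path spending $s$ of these steps in $G_v$, the rabbit survives with
probability at least $\exp(-s/\Psi_j)$. By independent repetition, the
same then holds for every multiple of $t_j$.

For $j=1$ the rabbit picks one of the two leaves at random. For $j\geq2$,
let $v_1,v_2$ be the vertices of height $j-1$ below $v$. The rabbit picks
one of them at random and plays its strategy for $t_j$ steps. Write
$\Psi=\Psi_{j-1}$ and $\epsilon=t_j/\Psi\leq1$, and let $s_i$ be the time
the hunter spends in $G_{v_i}$. The survival probability is at least
\[
\tfrac12\bigl(\e^{-s_1/\Psi}+\e^{-s_2/\Psi}\bigr).
\]
We may assume that $s_1+s_2>0$. There are two cases.
\begin{itemize}
\item The hunter stays in $G_v$ throughout and visits only one of the two
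subtrees. Then $s=t_j$, and the survival probability is at least
\[
\e^{-\epsilon/2}\cosh(\epsilon/2)\geq\e^{-\epsilon/2+\epsilon^2/10}
=\exp\Bigl(-\frac{s(1-\epsilon/5)}{2\Psi}\Bigr).
\]
\item Otherwise he crosses the whole path between $v$ and some $v_i$.
Since $a_j\geq\epsilon t_j\geq\epsilon s$, we have
$s_1+s_2\leq s-a_j\leq(1-\epsilon)s$. By convexity, the survival
probability is at least $\exp(-s(1-\epsilon)/(2\Psi))$.
\end{itemize}
As $\Psi_j=2\Psi(1+\epsilon/5)$, both bounds are at least
$\exp(-s/\Psi_j)$. This proves the claim. Applying it at the root, we get
\[
\capt(G)\geq t_h\sum_{i\geq1}\e^{-it_h/\Psi_h}\geq\Psi_h-t_h\geq\Psi_h/2 .
\]
Finally, $\psi_j=2^{-j}\Psi_j$ satisfies $\psi_j\geq1/2$ and
$\psi_j\geq\psi_{j-1}+\sqrt{\psi_{j-1}}/(8j)$. Therefore
\[
\sqrt{\psi_j}\geq\sqrt{\psi_{j-1}}+\frac1{20j},
\]
and $\Psi_h\gtrsim2^h(\log h)^2$.
\end{proof}

\begin{thebibliography}{9}

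\bibitem{ARSSV}
M.~Adler, H.~R\"acke, N.~Sivadasan, C.~Sohler and B.~V\"ocking,
Randomized pursuit-evasion in graphs,
Combin. Probab. Comput. 12 (2003) 225--244.

\bibitem{AKLLR}
R.~Aleliunas, R.M.~Karp, R.J.~Lipton, L.~Lov\'asz and C.~Rackoff,
Random walks, universal traversal sequences, and the complexity of maze
problems, in \textit{20th Annual Symposium on Foundations of Computer
Science}, IEEE, 1979, pp.~218--223.

\bibitem{BPPSW}
Y.~Babichenko, Y.~Peres, R.~Peretz, P.~Sousi and P.~Winkler,
Hunter, Cauchy rabbit, and optimal Kakeya sets,
Trans. Amer. Math. Soc. 366 (2014) 5567--5586.

\bibitem{LEHEC}
J.~Lehec,
Cover times and generic chaining,
J. Appl. Probab. 51 (2014) 247--261.

\bibitem{LYONS}
R.~Lyons,
Random walks, capacity and percolation on trees,
Ann. Probab. 20 (1992) 2043--2088.

\bibitem{MN}
M.~Mendel and A.~Naor,
Ultrametric skeletons,
Proc. Natl. Acad. Sci. USA 110 (2013) 19256--19262.

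\bibitem{TALA}
M.~Talagrand,
\textit{The generic chaining},
Springer, Berlin, 2005.

\bibitem{TT}
R.~Tessera and M.C.H.~Tointon,
A finitary structure theorem for vertex-transitive graphs of polynomial
growth, Combinatorica 41 (2021) 263--298.

\end{thebibliography}
\end{document}
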